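\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\uu{{\underline{u}}}
\def\K{{\mathcal{K}}}
\def\LL{{\mathcal{L}}}
\def\T{{\mathcal{T}}}
\def\Ob{{\overline{\Omega}}}
\def\II{{\mathrm{II}}}
\def\eps{{\varepsilon}}

\begin{document}
\title[Prescribed Gau{\ss} curvature in exterior domains]{Existence and uniqueness of conical ends of prescribed Gau{\ss} curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exterior Dirichlet problem for convex graphs of prescribed Gau{\ss} curvature has a smooth solution close to a given cone if and only if it has a subsolution close to that cone. No decay assumptions are needed, and the solution is unique if the curvature is nondecreasing in the height. We bound the distance to the round cone from both sides by a nonlinear potential of the curvature. For convex obstacles and small curvature, this gives necessary and sufficient conditions for solvability in terms of the data alone.
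\end{abstract}

\maketitle

\section{Introduction}
On bounded domains, the Dirichlet problem for convex graphs of prescribed Gau{\ss} curvature is solvable as soon as it has a strictly convex subsolution \cite{CNS,GS,Guan}. Entire graphs with a given asymptotic cone are treated in \cite{Bak}. On exterior domains, Finster and Schn\"urer \cite{FS} found solutions at bounded distance from the round cone, and related existence theorems for other curvature equations followed in \cite{HX,HJS,JBJ,Ju}. For $\det D^2u=1$ with quadratic asymptotics, necessary and sufficient conditions for solvability are known \cite{CL,LL,WB}. Here we give such conditions in the conical setting.

Let $K\subset\R^n$, $n\ge2$, be the closure of a smooth bounded open set containing the origin. Fix $R_0$ with $K\subset B_{R_0}$ and put $\Omega=\R^n\setminus K$. We call $u$ \emph{strictly convex} if $D^2u>0$ at every point. Given $u_0\in C^\infty(\partial K)$ and $0<f\in C^\infty(\Ob\times\R\times\R^n)$, a \emph{solution} is a strictly convex $u\in C^\infty(\Ob)$ with
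\begin{equation}\label{P}
\left\{\begin{array}{rcll}
\K[u]\equiv\dfrac{\det D^2u}{(1+|Du|^2)^{\frac{n+2}2}}&=&f(x,u,Du)&\text{in }\Omega,\\[.8em]
u&=&u_0&\text{on }\partial K.
\end{array}\right.
\end{equation}
A \emph{subsolution} is defined in the same way, with ``$\ge$'' in the first line. A \emph{cone} is a function $h(x)=\max_{p\in P}p\cdot x$, where $P\subset\R^n$ is compact and convex with nonempty interior. The \emph{round cone} is $h=|x|$. We say that $u$ is \emph{close to} $h$ if $u-h$ is bounded, \emph{asymptotic to} $h$ if $u-h=o(|x|)$, and \emph{below} $h$ if $u-h$ is bounded above. For strictly convex $u$, each of these properties implies the next (Lemma~\ref{basic}).

The main theorem of \cite{FS} concerns $h=|x|$ and $f=f(x,z)$. It gives a solution close to $h$ if there is a subsolution $\uu$ close to $h$ and, in addition,
\begin{equation}\label{FS}
\begin{gathered}
f_z\ge0,\qquad \sup\big(f\,|x|^{n+1}\big)+\sup\frac{|Df|+|D^2f|}{f}<\infty,\\
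|D(\uu-h)|=O(|x|^{-1}),\qquad |D^2(\uu-h)|+|D^3\uu|=O(|x|^{-2}).
\end{gathered}
\end{equation}
Our main theorem removes all of \eqref{FS}.

\begin{theorem}\label{main}
Let $h$ be any cone.
\begin{enumerate}
\item[(i)] If $\uu$ is a subsolution asymptotic to $h$, then \eqref{P} has a solution with $\uu\le u\le h+\sup(\uu-h)$. In particular, a solution close to $h$ exists if and only if a subsolution close to $h$ exists.
\item[(ii)] If $f=f(x,z)$ and $f_z\ge0$, then at most one solution is asymptotic to $h$.
\end{enumerate}
\end{theorem}

Extensions to gradient dependence, non-monotone $f$ and other cones are suggested in the notes of \cite{FS}. Uniqueness was not expected there, because no values are prescribed for $u-h$ at infinity. Part (ii) shows that these values are determined by the data. It is the counterpart of the uniqueness theorems for entire convex functions in \cite{Bak,McC}. In our situation $u$ need not have a convex extension to $\R^n$, and $Du$ need not be injective.

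When $f$ depends only on $x$, the subsolution need not have the right asymptotics.

\begin{theorem}\label{below}
Let $f=f(x)$. If there is a subsolution below the cone $h$, then exactly one solution is asymptotic to $h$.
\end{theorem}

Whether this solution is close to the cone is decided by $f$. Put $\hat x=x/|x|$. For a function $f(x)\ge0$, $\theta\in S^{n-1}$ and $\rho\ge R_0$ define
\begin{gather*}
\Gamma(\theta,t,\rho)=\{x:\ |x|>\rho,\ |\hat x-\theta|<t\},\\
\alpha_f(\theta,\rho)=\sup\Big\{t\ge0:\ \int_{\Gamma(\theta,t,\rho)}f\ge t^{n+1}\Big\},\qquad
W_f(\theta)=\int_{R_0}^\infty\alpha_f(\theta,\rho)^2\,d\rho .
\end{gather*}
The potential $W_f$ is monotone in $f$, and it is infinite if $f$ is not integrable at infinity. The next estimate is modelled on the Wolff potential estimates of Kilpel\"ainen and Mal\'y \cite{KM}.

\begin{theorem}\label{potential}
There is $\Lambda=\Lambda(n)\ge1$ with the following property. Let $u\in C^2(\R^n\setminus B_{R_0})$ be strictly convex and asymptotic to $|x|$, and put $f=\K[u]$. Then there is a constant $c$ such that for all $\theta\in S^{n-1}$
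\[
\tfrac12\,W_{f/\Lambda}(\theta)-c\;\le\;\lim_{\rho\to\infty}\big(\rho-u(\rho\theta)\big)\;\le\;200\,W_{\Lambda f}(\theta)+c .
\]
Thus $u$ is close to $|x|$ if $W_{\Lambda f}$ is bounded, and only if $W_{f/\Lambda}$ is bounded.
\end{theorem}

Let $m(\rho)=\int_{|x|>\rho}f$. Since $\alpha_f^{n+1}\le m$, the condition $\int^\infty m^{2/(n+1)}d\rho<\infty$ always implies closeness. If $f$ is radial, then $\int_\Gamma f$ is comparable to $t^{n-1}m(\rho)$ for $t\le1$, so $\alpha_f^2$ is comparable to $m$ for large $\rho$. Hence, if $f$ is comparable to a radial function, $u$ is close to $|x|$ exactly when $\int|x|f\,dx<\infty$. In particular, $f=|x|^{-n-1}$, the borderline rate in \eqref{FS}, admits no solution close to $|x|$. For general $f$, an example in the appendix shows that closeness can be lost when $f$ is multiplied by a constant.

We next dispense with the subsolution. Call $u_0$ \emph{admissible} if it has a strictly convex extension in $C^\infty(\Ob)$ which is asymptotic to $|x|$. Let $\nabla$ be the covariant derivative of $\partial K$, and let $\II$ be its second fundamental form, with $\II\ge0$ for convex $K$.

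\begin{theorem}\label{data}
Let $f=f(x)$.
\begin{enumerate}
\item[(i)] If $K$ is convex, then $u_0$ is admissible if and only if
\begin{equation}\label{adm}
|\nabla u_0|<1\quad\text{and}\quad\nabla^2u_0+\sqrt{1-|\nabla u_0|^2}\;\II>0\qquad\text{on }\partial K.
\end{equation}
\item[(ii)] If $u_0$ is admissible, there is $\eps_0>0$, independent of $f$, such that \eqref{P} has a unique solution asymptotic to $|x|$ whenever $\int_\Omega f\le\eps_0$ and $f\le\eps_0$ in $\Omega\cap B_{3R_0+4}$.
\item[(iii)] Problem \eqref{P} with right-hand side $\lambda f$ has a solution close to $|x|$ for some $\lambda>0$ if and only if $u_0$ is admissible and $W_{\mu f}$ is bounded for some $\mu>0$. In this case it has one for all sufficiently small $\lambda>0$.
\end{enumerate}
\end{theorem}

For a ball with zero boundary values we obtain the optimal constant.

\begin{corollary}\label{ball}
Let $K=\overline{B_{\rho_1}}$, $u_0=0$ and $f\le F(|x|)$ with $F$ smooth. If
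\[
\int_\Omega F(|x|)\,dx<2^{-n/2}|B_1|\qquad\text{and}\qquad\int_\Omega|x|F(|x|)\,dx<\infty,
\]
then \eqref{P} has a solution close to $|x|$. For $f=F(|x|)$ both conditions are necessary.
\end{corollary}

This contains \cite[Theorem 1.2]{FS}, where $F$ is a power of $|x|$ whose integral is smaller than our bound by the factor $n2^{-n-1}$.

Let us describe the proofs. As in \cite{FS}, we exhaust $\Omega$ by bounded domains. The hypotheses \eqref{FS} serve there to control second derivatives on the outer boundary. We need no such control: the approximate solutions have uniformly bounded sublevel sets, and Pogorelov's estimate on these sets reduces everything to $\partial K$ (Sections~\ref{s2} and~\ref{s3}). Uniqueness follows from the divergence structure of $\K$ and a cutoff in the gradient variable (Section~\ref{s4}). Theorem~\ref{potential} is proved in Section~\ref{s5} by comparing gradient images with caps of the unit ball. Section~\ref{s6} contains the constructions of subsolutions which give the remaining results.

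\section{Preliminary a priori Estimates}\label{s2}
\begin{notation}
Subscripts are partial derivatives, $(u^{ij})$ is the inverse of $(u_{ij})$, and repeated indices are summed. We write $\Omega_R=\Omega\cap B_R$, $d=\operatorname{dist}(\cdot,K)$ and $g(p)=(1+|p|^2)^{-(n+2)/2}$. On $\partial K$, $\nu=Dd$ is the normal pointing into $\Omega$. The letter $c$ stands for positive constants which may vary.
\end{notation}

\begin{lemma}\label{basic}
Let $w\in C^2(\R^n\setminus B_{R_0})$ be strictly convex.
\begin{enumerate}
\item[(a)] $\K[w]$ is integrable.
\item[(b)] Let $w$ be asymptotic to $h$. Then $w-h$ is nonincreasing along rays from the origin, and $Dw$ is bounded. If $|x_k|\to\infty$ and $\hat x_k\to\theta$, all limit points of $Dw(x_k)$ lie in the convex set $P_\theta=\{p\in P:p\cdot\theta=h(\theta)\}\subset\partial P$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $2n$ half-spaces $\{\pm x^i>R_0\}$ cover all but a bounded set. On each of them $Dw$ is injective, so the integral of $\K[w]$ is at most $\int_{\R^n}g<\infty$. This proves (a).

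The function $\rho\mapsto(w-h)(\rho\theta)$ is convex and $o(\rho)$, hence nonincreasing. For large $k$ the functions $y\mapsto w(|x_k|y)/|x_k|$ are convex on $B_{1/2}(\theta)$, and they converge uniformly to $h$ there. So their gradients at $\hat x_k$ are bounded and accumulate only at subgradients of $h$ at $\theta$, that is, in $P_\theta$.
\end{proof}

We use the following result of Guan \cite[Theorem 1.1]{Guan}; for $\psi^{1/n}$ convex in $p$ it is due to Guan and Spruck \cite{GS}. \emph{Let $D$ be a smooth bounded domain and $0<\psi\in C^\infty(\overline D\times\R\times\R^n)$. If $\uu\in C^\infty(\overline D)$ is strictly convex and $\det D^2\uu\ge\psi(x,\uu,D\uu)$, then there is a strictly convex $u\in C^\infty(\overline D)$ with $\det D^2u=\psi(x,u,Du)$, $u\ge\uu$ in $D$ and $u=\uu$ on $\partial D$.}

Let $\uu$ be a subsolution of \eqref{P} below $h$. For $R>R_0$ we obtain, on each component of $\Omega_R$, a strictly convex $u^R\ge\uu$ with
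\begin{equation}\label{PR}
\K[u^R]=f(x,u^R,Du^R)\ \text{ in }\Omega_R,\qquad u^R=\uu\ \text{ on }\partial\Omega_R .
\end{equation}

\begin{lemma}\label{C0}
We have $\uu\le u^R\le h+\sup(\uu-h)$.
\end{lemma}
\begin{proof}
Every point of $\Omega_R$ lies on a radial segment in $\overline{\Omega_R}$ with endpoints on $\partial\Omega_R$, and $u^R-h$ is convex on this segment.
\end{proof}

In Lemmas~\ref{C1}, \ref{bdry} and~\ref{pog} we fix $L\in\R$ and $\rho\ge R_0+1$. We consider a strictly convex $u\in C^\infty(\overline{\Omega_{\rho+1}})$ with
\[
\K[u]=f(x,u,Du),\qquad \uu\le u\le h+L,\qquad u=\uu\ \text{ on }\partial K .
\]
Constants may depend on $\rho$, $L$, $\uu$ and the data, but not on $u$. We fix $\delta\in(0,1)$ so small that $d$ is smooth on $\Ob\cap\{d\le\delta\}$ and $d(y+t\nu)=t$ for $y\in\partial K$, $0\le t\le\delta$.

\begin{lemma}\label{C1}
We have $|Du|\le c$ in $\Omega_\rho$.
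\end{lemma}
\begin{proof}
Since $D|Du|^2=2D^2u\,Du$ vanishes only where $Du=0$, the maximum of $|Du|$ is attained on $\partial\Omega_\rho$. At $y\in\partial B_\rho$ we use that $u$ is convex and bounded in $B_1(y)$. At $y\in\partial K$ the tangential derivatives are those of $\uu$, and $\uu_\nu\le u_\nu\le(u(y+\delta\nu)-u(y))/\delta$.
\end{proof}

\section{Local $C^2$-Estimates}\label{s3}
Write the equation as $\log\det D^2u=\Psi(x,u,Du)$, and set
\[
\LL w=u^{ij}w_{ij}-\Psi_{p_i}w_i,\qquad \T=\operatorname{tr}(u^{ij}).
\]
By Lemma~\ref{C1} and differentiation of the equation, we have in $\Omega_\rho$
\begin{equation}\label{Luk}
c^{-1}\le\det D^2u\le c,\qquad|\LL u_k|\le c .
\end{equation}

The next lemma is Guan's boundary estimate \cite{Guan}, with Trudinger's argument \cite{Tr} for the normal direction. We give the proof because we need that it involves nothing away from $\partial K$.

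\begin{lemma}\label{bdry}
We have $|D^2u|\le c$ on $\partial K$.
\end{lemma}
\begin{proof}
Choose $\eps>0$ with $D^2\uu\ge4\eps I$ where $d\le\delta$. For $t/N\le\delta$ consider $\vartheta=u-\uu+td-Nd^2$ in $U=\{0<d<t/N\}$. There $\vartheta\ge0$ and
\[
\LL\vartheta\le c-4\eps\T+ct(1+\T)-2Nu^{ij}d_id_j .
\]
The arithmetic-geometric mean inequality and \eqref{Luk} give $\eps\T+2Nu^{ij}d_id_j\ge N^{1/n}/c$. Taking $N$ large and $t$ small, we get $\LL\vartheta\le-\eps(1+\T)$ in $U$.

Fix a small radius $\sigma\le t/N$ and let $y\in\partial K$. Consider $\Phi=a\cdot Du+b$ in $\Omega\cap B_\sigma(y)$, where $a(x)$ and $b(x)$ are bounded by $c$ in $C^2$. We claim that
\begin{equation}\label{claim}
\Phi\ge0\text{ on }\partial K\cap B_\sigma(y),\quad\Phi(y)=0\qquad\Longrightarrow\qquad\Phi_\nu(y)\ge-c .
\end{equation}
Indeed, $\LL\Phi=a^k\LL u_k+2\operatorname{div}a+u_k\LL a^k+\LL b\le c(1+\T)$. Choosing first $B$ and then $A$ large, the function $\Theta=A\vartheta+B|x-y|^2+\Phi$ is nonnegative on $\partial(\Omega\cap B_\sigma(y))$ and satisfies $\LL\Theta\le0$. So $\Theta\ge0=\Theta(y)$, and $\Theta_\nu(y)\ge0$ gives \eqref{claim}.

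Extend a unit tangent vector $\tau$ at $y$ to a unit field orthogonal to $Dd$, by projecting and normalizing. With $\Phi=\pm\tau\cdot D(u-\uu)$, \eqref{claim} yields $|u_{\tau\nu}(y)|\le c$. The boundary condition gives
\begin{equation}\label{tang}
u_{\tau\tau}=\uu_{\tau\tau}+d_{\tau\tau}\,(u-\uu)_\nu\qquad\text{on }\partial K,
\end{equation}
where $w_{\tau\tau}=D^2w(\tau,\tau)$. So the tangential second derivatives are bounded as well.

Let $\mu$ be the minimum of $u_{\tau\tau}$ over all unit tangent vectors of $\partial K$, attained at $(y,\tau)$. We show that $\mu\ge1/c$, and may assume $\mu<2\eps$. Since $0\le(u-\uu)_\nu\le c$, \eqref{tang} forces $d_{\tau\tau}(y)\le-1/c$. Apply \eqref{claim} to
\[
\Phi=\uu_{\tau\tau}+d_{\tau\tau}\,Dd\cdot D(u-\uu)-\mu .
\]
This gives $d_{\tau\tau}u_{\nu\nu}(y)\ge-c$, hence $u_{\nu\nu}(y)\le c$. Thus $|D^2u(y)|\le c$, and \eqref{Luk} implies $\mu\ge1/c$.

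The tangential block of $D^2u$ is now uniformly positive on all of $\partial K$. Solving the equation for $u_{\nu\nu}$ finishes the proof.
\end{proof}

We combine this with Pogorelov's computation (see \cite{Pog} and \cite[Section 17.6]{GT}), applied on sublevel sets which may reach $\partial K$.

\begin{lemma}\label{pog}
Let $\ell$ be affine with $u>\ell$ on $\partial B_\rho$. Then $(\ell-u)|D^2u|\le c(\ell)$ in $\Omega_\rho$.
\end{lemma}
\begin{proof}
Put $\eta=\ell-u$ and maximize
\[
w=\log\eta+\tfrac\beta2|Du|^2+\log u_{\xi\xi}
\]
over $x\in\overline{\Omega_\rho}\cap\{\eta>0\}$ and $|\xi|=1$. It suffices to bound $\eta u_{\xi\xi}$ at the maximum. If it lies on $\partial K$, Lemma~\ref{bdry} applies. Otherwise it is interior, and we may assume that $\xi=e_1$, that $D^2u$ is diagonal and that $u_{11}\ge1$ at this point. Differentiating the equation twice gives $\LL u_{11}\ge\sum_{i,j}u^{ii}u^{jj}u_{1ij}^2-cu_{11}^2$. Keeping the terms with $i=1$ or $j=1$ and using $w_i=0$, we find
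\begin{align*}
\LL\log u_{11}&\ge\sum_{i>1}u^{ii}\frac{u_{11i}^2}{u_{11}^2}-cu_{11}
=\sum_{i>1}u^{ii}\Big(\frac{\eta_i}\eta+\beta u_iu_{ii}\Big)^2-cu_{11}\\
&\ge\sum_{i>1}u^{ii}\frac{\eta_i^2}{\eta^2}-\frac{c\beta}\eta-cu_{11}.
\end{align*}
Moreover, $\LL\log\eta\ge-c/\eta-\sum_iu^{ii}\eta_i^2/\eta^2$ and $\LL(\frac\beta2|Du|^2)\ge\beta u_{11}-c\beta$. Adding these,
\[
0\ge\LL w\ge(\beta-c)u_{11}-c\beta-\frac{c(1+\beta)}\eta-\frac c{\eta^2u_{11}},
\]
with $c$ independent of $\beta$. Take $\beta=c+1$ and multiply by $\eta^2u_{11}$ to obtain $\eta u_{11}\le c$.
\end{proof}

\begin{lemma}\label{compact}
Let $u_j\in C^\infty(\overline{\Omega_j})$, for all large $j$, be strictly convex, satisfy the equation of \eqref{P} in $\Omega_j$ and equal $u_0$ on $\partial K$. Suppose that
\[
\uu\le u_j\le h+L\qquad\text{and}\qquad u_j\ge p_0\cdot x+\eps|x|-L
\]
with $p_0\in\R^n$, $\eps>0$ and $L$ independent of $j$. Then a subsequence converges in $C^\infty_{\rm loc}(\Ob)$ to a solution of \eqref{P}.
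\end{lemma}
\begin{proof}
Given $R$, choose $M$ such that $\ell=p_0\cdot x+M\ge h+L+1$ in $B_R$. There is a large $\rho>R$ with $u_j>\ell$ on $\partial B_\rho$ for all large $j$. By Lemma~\ref{pog}, $|D^2u_j|\le c$ in $\Omega_R$. By \eqref{Luk} the concave equation is uniformly elliptic there. The Evans--Krylov estimates, in the interior and at $\partial K$, and Schauder theory \cite[Chapter 17]{GT} bound all derivatives locally in $\Ob$. A diagonal subsequence converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
By Lemma~\ref{basic}, $\uu$ is below $h$. Choose a ball $B_{2\eps}(p_0)\subset P$. Then $h\ge p_0\cdot x+2\eps|x|$, so $\uu\ge p_0\cdot x+\eps|x|-c$. Apply Lemmas~\ref{C0} and~\ref{compact} to the solutions of \eqref{PR} with $R=j$.
\end{proof}

\section{Uniqueness}\label{s4}
Theorem~\ref{main} (ii) is a consequence of the following comparison principle.

\begin{lemma}\label{comparison}
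Let $f=f(x,z)$ with $f_z\ge0$. If $v$ is a subsolution and $u$ is a solution, both asymptotic to $h$, then $v\le u$.
\end{lemma}
\begin{proof}
Put $w=v-u$ and $u^s=u+sw$ for $0\le s\le1$. Let $(U_s^{ij})>0$ be the cofactor matrix of $D^2u^s$. It is divergence free, so for every smooth $G$
\[
\frac{d}{ds}\big(G(Du^s)\det D^2u^s\big)=\partial_i\big(G(Du^s)\,U_s^{ij}w_j\big).
\]
Choose smooth functions $\zeta_k:\R^n\to[0,1]$, each vanishing near $\partial P$, which increase to $1$ on $\R^n\setminus\partial P$. Taking $G=\zeta_kg$ we get
\[
\partial_i(a_k^{ij}w_j)=\zeta_k(Dv)\K[v]-\zeta_k(Du)\K[u],\qquad a_k^{ij}=\int_0^1(\zeta_kg)(Du^s)\,U_s^{ij}\,ds .
\]
By Lemma~\ref{basic} (b) and the convexity of the sets $P_\theta$, the distance from $Du^s(x)$ to $\partial P$ tends to zero as $|x|\to\infty$, uniformly in $s$. So $a_k^{ij}$ has bounded support.

Let $\phi(t)=\max\{t,0\}^2/(1+t^2)$. Since $\phi(w)=0$ on $\partial K$, integration by parts gives
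\[
\int_\Omega\phi'(w)\,a_k^{ij}w_iw_j=\int_\Omega\phi(w)\big(\zeta_k(Du)\K[u]-\zeta_k(Dv)\K[v]\big).
\]
The maps $Du$ and $Dv$ are local diffeomorphisms, so they take values in $\partial P$ only on a null set. By Lemma~\ref{basic} (a) and dominated convergence, the right-hand side tends to $\int\phi(w)(\K[u]-\K[v])$. This is nonpositive because $f_z\ge0$. The left-hand side is nonnegative and nondecreasing in $k$, hence zero for all $k$.

At each point where $Du\notin\partial P$, the matrix $(a_k^{ij})$ is positive definite for large $k$. Therefore $Dw=0$ in $\{w>0\}$, and $\phi(w)$ is constant on each component of $\Omega$. It vanishes on $\partial K$, so $w\le0$.
\end{proof}

\section{The Distance to the Cone}\label{s5}
Let $u$ and $f=\K[u]$ be as in Theorem~\ref{potential}. For a constant $b>\max_{\partial B_{R_0}}u$, replace $u$ by $\max\{u,b\}$ outside $B_{R_0}$ and by $b$ inside. The new function, again called $u$, is convex on $\R^n$ and agrees with the old one for $|x|\ge R_1$, for some $R_1>R_0$. As $u$ is asymptotic to $|x|$, we have $|Du|\le1$. Also $Du$ is injective on $\{|x|>R_1\}$. So for open subsets $E$ of this set
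\begin{equation}\label{mass}
\int_Ef\le|Du(E)|\le2^{\frac{n+2}2}\int_Ef .
\end{equation}
For a unit vector $e$, the cap $C(e,H)=\{p\in B_1:1-p\cdot e\le H\}$ has volume at most $c_nH^{(n+1)/2}$, and at least $H^{(n+1)/2}/c_n$ if $H\le1$. Here $c_n$ denotes constants depending only on $n$. For $|p|\le1$ and unit vectors $e,e'$, the identity $2(1-p\cdot e)=|p-e|^2+1-|p|^2$ yields
\begin{equation}\label{quasi}
|p-e|^2\le2(1-p\cdot e),\qquad 1-p\cdot e'\le2(1-p\cdot e)+|e-e'|^2 .
\end{equation}
We fix $\theta\in S^{n-1}$.

\begin{lemma}[Lower bound]\label{lower}
If $\Lambda=\Lambda(n)$ is large, then for $\rho>R_1$
\[
\alpha_{f/\Lambda}(\theta,2\rho)^2\le1-\theta\cdot Du(\rho\theta).
\]
\end{lemma}
\begin{proof}
Put $q=Du(\rho\theta)$ and $\kappa=1-q\cdot\theta\ge0$. Let $x\in\Gamma=\Gamma(\theta,t,2\rho)$ and $p=Du(x)$, and let $e$ be the direction of $x-\rho\theta$. We have
\[
\frac{x-\rho\theta}{|x|-\rho}-\theta=\frac{|x|}{|x|-\rho}\,(\hat x-\theta).
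\]
This vector has length at most $2t$, so $|e-\theta|\le4t$. Convexity gives $p\cdot e\ge q\cdot e$. Using \eqref{quasi} twice,
\[
1-p\cdot\theta\le2(1-q\cdot e)+16t^2\le4\kappa+48t^2 .
\]
By \eqref{mass}, $\int_\Gamma f\le c_n(\kappa+t^2)^{(n+1)/2}$. If $\Lambda\ge2^{(n+1)/2}c_n$ and $\int_\Gamma f\ge\Lambda t^{n+1}$, it follows that $2t^2\le\kappa+t^2$, that is, $t^2\le\kappa$.
\end{proof}

For the upper bound we compare $u$ with narrower cones. For $0<s\le\frac14$ let
\[
h_s(x)=\tfrac12|x|+(\tfrac12-s)\,\theta\cdot x,\qquad M(s)=\max_{\R^n}(h_s-u).
\]
The maximum is attained because $h_s\le(1-s)|x|$, and $M$ is convex in $s$. For $x\ne0$ we write $h_s(x)=|x|(1-H(x))$. Then $H(x)=s+\frac12(\frac12-s)|\hat x-\theta|^2\le1$, and
\begin{equation}\label{H}
s+\tfrac18|\hat x-\theta|^2\le H(x)\le s+\tfrac14|\hat x-\theta|^2 .
\end{equation}

\begin{lemma}[Upper bound]\label{upper}
Let $\Lambda=\Lambda(n)$ be large and $\rho>R_1$. If $M$ is differentiable at $s\in(0,\frac14)$ and $-M'(s)>200\rho$, then $s\le\alpha_{\Lambda f}(\theta,\rho)^2$.
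\end{lemma}
\begin{proof}
Let $y$ maximize $h_s-u$. Then $M'(s)=-\theta\cdot y$, so $|y|>200\rho$. Put $H_0=H(y)\ge s$. For $p\in C(\hat y,H_0/2)$, let $x$ maximize $p\cdot x-u(x)$. Then
\[
p\cdot x-u(x)\ge p\cdot y-u(y)\ge\tfrac12|y|H_0+h_s(y)-u(y)\ge\tfrac12|y|H_0+h_s(x)-u(x).
\]
Hence $x\ne0$ and
\begin{equation}\label{key}
|x|\,\big(H(x)-(1-p\cdot\hat x)\big)\ge\tfrac12|y|H_0 .
\end{equation}
In particular $1-p\cdot\hat x\le H(x)$. From \eqref{quasi} and \eqref{H} we obtain
\[
|\hat x-p|\le\sqrt{2H_0}+\frac{|\hat x-\theta|}{\sqrt2},\qquad|p-\hat y|\le\sqrt{H_0},\qquad|\hat y-\theta|\le\sqrt{8H_0}.
\]
By the triangle inequality, $(1-2^{-1/2})|\hat x-\theta|\le(1+3\sqrt2)\sqrt{H_0}$, so $|\hat x-\theta|<t:=18\sqrt{H_0}$. Now \eqref{H} gives $H(x)\le82H_0$, and \eqref{key} gives $|x|\ge|y|/164>\rho$. Thus $x\in\Gamma=\Gamma(\theta,t,\rho)$ and $p=Du(x)$.

We have shown that $C(\hat y,H_0/2)\subset Du(\Gamma)$. By \eqref{mass}, $\Lambda\int_\Gamma f\ge t^{n+1}$ if $\Lambda(n)$ is large. Therefore $\alpha_{\Lambda f}(\theta,\rho)^2\ge t^2\ge s$.
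\end{proof}

\begin{proof}[Proof of Theorem \ref{potential}]
The function $\rho-u(\rho\theta)$ is nondecreasing. Since $f$ is integrable, $\alpha_{f/\Lambda}$ is bounded. So integrating Lemma~\ref{lower} over $\rho>R_1$ gives the lower bound.

For the upper bound, note that $(1-s)\rho-u(\rho\theta)\le M(s)$, whence $\rho-u(\rho\theta)\le\lim_{s\to0}M(s)$. By Lemma~\ref{upper}, the set $\{s:-M'(s)>200\rho\}$ has measure at most $\alpha_{\Lambda f}(\theta,\rho)^2$ for $\rho>R_1$. Consequently
\[
\lim_{s\to0}M(s)\le M(\tfrac14)+\int_0^{1/4}\max\{-M',0\}\,ds\le M(\tfrac14)+50R_1+200\,W_{\Lambda f}(\theta).
\]
Finally, $M(\frac14)\le\max(\frac34|x|-u)$, which does not depend on $\theta$.
\end{proof}

\section{Barrier Constructions}\label{s6}
Fix a smooth convex function $\chi$ with $\chi(t)=0$ for $t\le-1$ and $\chi(t)=t$ for $t\ge1$. Then $0\le\chi'\le1$ and $0\le\chi(t)-\max\{t,0\}\le1$.

\begin{proof}[Proof of Theorem \ref{below}]
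Let $\uu\le h+L$ be a subsolution. Then $f$ is integrable by Lemma~\ref{basic}. Let $\tilde h$ be the convolution of $h$ with a Gaussian. It is smooth and close to $h$. It is strictly convex because, for each unit vector $e$, the measure $h_{ee}\ge0$ is nonzero, as $h(e)+h(-e)>0$. For large $j$ put
\[
\uu_j=\uu+\chi(\tilde h-c_j-\uu),
\]
with $c_j$ so large that $\uu_j=\uu$ in $\Omega_{j+1}$ and $\tilde h-c_j\le h+L$. Since $D^2\uu_j\ge(1-\chi')D^2\uu+\chi'D^2\tilde h$, the function $\uu_j$ is strictly convex. It is close to $h$, and $\uu\le\uu_j\le h+L+1$. Let $\zeta_j\in C_c^\infty(B_{j+1})$ be a cutoff function equal to $1$ on $B_j$, and set
\[
f_j=\zeta_jf+(1-\zeta_j)\frac{f\,\K[\uu_j]}{f+\K[\uu_j]} .
\]
Then $0<f_j\le\min\{f,\K[\uu_j]\}$, and $f_j=f$ in $\Omega_j$. Theorem~\ref{main} provides solutions $u_j$ for the right-hand sides $f_j$, with $\uu_j\le u_j\le h+L+1$.

We claim that for every $\eps>0$ there is $c(\eps)$, independent of $j$, such that
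\begin{equation}\label{tight}
u_j\ge p\cdot x-c(\eps)\ \text{ in }\Omega\qquad\text{whenever }B_\eps(p)\subset P .
\end{equation}
Choose $\rho>R_0$ with $\int_{|x|>\rho}f<\frac12|B_\eps|\min_Pg$. Then choose $c(\eps)$ such that $\uu\ge p\cdot x-c(\eps)$ in $\Omega_\rho$ for all $p\in P$. The set $S$ of all $p\in P$ with $u_j\ge p\cdot x-c(\eps)$ in $\Omega$ is convex. Let $p\notin S$ be an interior point of $P$. Since $u_j$ is close to $h$, the function $u_j-p\cdot x$ attains its minimum. It does so at a point with $|x|>\rho$, and there $p=Du_j(x)$. By the area formula,
\[
\int_{P\setminus S}g\le\int_{|x|>\rho}f_j<\tfrac12|B_\eps|\min_Pg .
\]
If $B_\eps(p)\subset P$ and $p\notin S$, then by convexity $S$ misses half of this ball, a contradiction. This proves \eqref{tight}.

By \eqref{tight}, Lemma~\ref{compact} applies and gives a solution $u\le h+L+1$. It also satisfies \eqref{tight} for all $\eps$, so it is asymptotic to $h$. Uniqueness holds by Theorem~\ref{main}.
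\end{proof}

\begin{proof}[Proof of Theorem \ref{data}]
(i) Let $w$ be a strictly convex extension of $u_0$ asymptotic to $|x|$. Write $Dw=\nabla u_0+\gamma\nu$ on $\partial K$. The restriction of $D^2w$ to the tangent space is $\nabla^2u_0+\gamma\,\II$, so this form is positive definite. If $y\in\partial K$, $|e|=1$ and $e\cdot\nu\ge0$, the ray $y+te$, $t\ge0$, lies in $\Ob$. On it $w$ is strictly convex and at most $t+c$, so $Dw(y)\cdot e<1$. Maximizing over $e$ gives $|\nabla u_0|^2+\max\{\gamma,0\}^2<1$. As $\II\ge0$, \eqref{adm} follows.

Conversely, assume \eqref{adm}. For small $\eps>0$, the function $\varphi=(u_0-\eps\sqrt{1+|x|^2})/(1-\eps)$ on $\partial K$ satisfies \eqref{adm} too. Define
\[
p=\nabla\varphi+\sqrt{1-|\nabla\varphi|^2}\,\nu,\qquad X(y,t)=y+tp(y),\qquad(y,t)\in\partial K\times[0,\infty).
\]
For a tangent vector $\xi\ne0$ we have $dp(\xi)\cdot p=0$ because $|p|=1$, and $dp(\xi)\cdot\xi>0$ by \eqref{adm}. Hence for all $\sigma\in\R$
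\begin{equation}\label{eik}
dp(\xi)\cdot dX(\xi,\sigma)=dp(\xi)\cdot\xi+t\,|dp(\xi)|^2>0 .
\end{equation}
Together with $dX(0,\sigma)=\sigma p$, this shows that $dX$ is injective. Since $K$ is convex and $p\cdot\nu>0$, we have $X(y,t)\in\Omega$ for $t>0$. So $X$ is a proper local diffeomorphism into the connected set $\Ob$, hence a covering. Points of $\partial K$ have exactly one preimage, so $X$ is a diffeomorphism.

Define $v(X(y,t))=\varphi(y)+t$. Since $p\cdot dX(\xi,\sigma)=\nabla\varphi\cdot\xi+\sigma$, we have $Dv(X(y,t))=p(y)$, and \eqref{eik} gives $D^2v\ge0$. Clearly $v$ is close to $|x|$. Thus $(1-\eps)v+\eps\sqrt{1+|x|^2}$ is the required extension of $u_0$.

(ii) Let $w$ be a strictly convex extension of $u_0$ asymptotic to $|x|$, and let $\zeta\in C_c^\infty(\R^n)$ equal $1$ near $K$. Fix $\eps\in(0,1)$ so small that $w_1=(1-\eps+\eps\zeta)w$ is strictly convex. Then $w_1=u_0$ on $\partial K$, and Lemma~\ref{basic} gives $w_1\le(1-\eps)|x|+c$ and $|Dw_1|\le c$.

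Extend $f$ to a smooth positive function on $\R^n$ with $m=\int_{\R^n}f\le2\int_\Omega f$. We use Caffarelli's regularity theorem for optimal transport in the form of \cite[Theorem 1]{CF}, see also \cite{ADM}: \emph{for smooth, positive and integrable $f$ on $\R^n$ there is a smooth convex $V$ with $DV(\R^n)=B_1$ and $\det D^2V=|B_1|f/m$.} Normalize $V(0)=0$. Then $V_1=V+2\sqrt{1+|x|^2}$ satisfies $|x|\le V_1\le3|x|+2$. Set
\[
\uu=w_1+\tfrac\eps3\,\chi(V_1-3R_0-3).
\]
The second term is convex, vanishes on $B_{R_0}$, and equals $\frac\eps3V_1$ up to a constant for $|x|\ge3R_0+4$. So $\uu$ is strictly convex, equals $u_0$ on $\partial K$ and is below $|x|$. With $c$ independent of $f$, we have $|D\uu|\le c$ and therefore
\[
\K[\uu]\ge\frac1c\ \text{ in }\Omega_{3R_0+4},\qquad\K[\uu]\ge\frac f{cm}\ \text{ for }|x|\ge3R_0+4 .
\]
Hence $\uu$ is a subsolution if $\eps_0=1/(2c)$, and Theorem~\ref{below} applies.

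(iii) If a solution close to $|x|$ exists for $\lambda f$, then $u_0$ is admissible, and $W_{\lambda f/\Lambda}$ is bounded by Theorem~\ref{potential}. Conversely, let $u_0$ be admissible and $W_{\mu f}$ bounded. Then $f$ is integrable, so (ii) gives a solution asymptotic to $|x|$ for all small $\lambda$. By Theorem~\ref{potential} it is close to $|x|$ once $\Lambda\lambda\le\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ball}]
For $u=\varphi(r)$ with $r=|x|$,
\[
\K[u]=\frac1{nr^{n-1}}\frac d{dr}\bigg(\frac{\varphi'}{\sqrt{1+\varphi'^2}}\bigg)^n .
\]
Put $m(r)=\int_{|x|>r}F(|x|)\,dx$. A radial solution of $\K[u]=F$ which is asymptotic to $|x|$ is characterized by $\varphi(\rho_1)=0$, $\varphi'>0$ and
\[
\bigg(\frac{\varphi'}{\sqrt{1+\varphi'^2}}\bigg)^n=2^{-n/2}-\frac{m(r)}{|B_1|}\qquad\text{on }[\rho_1,\infty).
\]
It exists exactly when $m(\rho_1)<2^{-n/2}|B_1|$. As $1-\varphi'$ is comparable to $m$, it is close to $|x|$ exactly when $\int^\infty m\,dr<\infty$, which is the second condition. It is a subsolution for every $f\le F$, so Theorem~\ref{main} (i) gives existence. If $f=F(|x|)$, any solution close to $|x|$ is radial by Theorem~\ref{main} (ii), which gives necessity.
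\end{proof}

\appendix
\section{Notes}
No criterion for closeness can be invariant under multiplication of $f$ by constants. To see this, let $K=\overline{B_1}$ and $u_0=0$, which is admissible by \eqref{adm}. Choose unit vectors with $|\theta_k-\theta_0|=2^{-k}$. Let $f_k\ge0$ be smooth, with integral $2^{-k(n+1)}$ and support in $\{4^k<|x|<2\cdot4^k,\ |\hat x-\theta_k|<2^{-k-3}\}$. Put $F=\sum_{k\ge k_0}f_k$ and $f=F+\eps e^{-|x|}$. For large $k_0$ and small $\eps$, Theorem~\ref{data} (ii) gives solutions $u^\lambda$ asymptotic to $|x|$ for the right-hand sides $\lambda f$, $0<\lambda\le\lambda_1:=2^{n+1}\Lambda$.

We have $\alpha_{2^{n+1}f}(\theta_0,\rho)\ge2^{1-k}$ for $\rho\le4^k$ and $k\ge k_0$. So $W_{\lambda_1f/\Lambda}(\theta_0)=\infty$, and $u^{\lambda_1}$ is not close to $|x|$. Now let $2\mu\le8^{-n-1}$, and suppose that $\mu\int_{\Gamma(\theta,t,\rho)}F\ge t^{n+1}>0$. Let $k$ be the least index for which the support of $f_k$ meets $\Gamma(\theta,t,\rho)$. Then $t\le2^{-k-3}$, $\rho<2\cdot4^k$ and $|\theta-\theta_k|<2^{-k-2}$. The last inequality determines $k$ from $\theta$, so $W_{\mu F}\le1$. Since $\alpha_{a+b}\le\max\{\alpha_{2a},\alpha_{2b}\}$, the potential $W_{\mu f/2}$ is bounded. Thus $u^\lambda$ is close to $|x|$ for small $\lambda$.

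For $f=f(x,z)$, Theorem~\ref{main} (i) also holds for weak subsolutions, such as those glued from two pieces in \cite[Theorem 1.3]{FS}. It suffices that $\uu$ is continuous and locally convex, is smooth and strictly convex near $\partial K$, and satisfies $\K[\uu]\ge f(x,\uu)$ almost everywhere. Indeed, let $\zeta$ be a cutoff function equal to $1$ near $\partial K$ and supported where $\uu$ is smooth and strictly convex. Put $\uu_j=\zeta\uu+(1-\zeta)\uu^{\eps}$, where $\uu^\eps$ is a standard mollification. The function $\det^{1/n}$ is concave and monotone on nonnegative matrices, and $g^{-1/n}$ is convex. By Jensen's inequality, for small $\eps=\eps(j)$ the function $\uu_j$ is a smooth subsolution in $\Omega_j$ for $(1-1/j)f$, with $\uu\le\uu_j\le\uu+1/j$. We solve \eqref{PR} with these data and pass to the limit. The proof of Lemma~\ref{compact} applies, since it uses the smoothness of $\uu$ only near $\partial K$ and is not affected by the factor $1-1/j$.

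Three questions are not settled here. We determine the exact range of $\lambda$ in Theorem~\ref{data} (iii) only in the rotationally symmetric case. Admissibility is made explicit only for convex $K$. Finally, the potential estimate is proved only for the round cone.

\end{document}
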